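\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CF}{\operatorname{CF}}
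\newcommand{\SB}{\operatorname{SB}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tot}{\operatorname{tot}}

\begin{document}

\title[The Hofer--Zehnder conjecture for delay equations]{A memory construction and the Hofer--Zehnder conjecture for Hamiltonian delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delay equations, Hamiltonian systems, periodic orbits, Floer barcodes}

\begin{abstract}
By theorems of Franks and Shelukhin, a non-degenerate Hamiltonian system on the two-sphere, or on any closed monotone symplectic manifold with semisimple quantum homology, has infinitely many periodic orbits as soon as it has more $1$-periodic orbits than the Arnold conjecture requires. We prove the same for Hamiltonian delay equations, with any number of delays of any size. The proof stores the past of a loop in surfaces of large genus, and shows that long bars of Floer barcodes multiply under concatenation. We also show that with delay, Franks' theorem fails without non-degeneracy.
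\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\noindent
{\bf Hamiltonian delay equations.}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension~$2n$. Choose delay times $\tau_1,\dots,\tau_J \geq 0$ and a smooth function $H_t \colon M^J \to \RR$ that is $1$-periodic in~$t$. For an integer $k \geq 1$ and a contractible loop $x \colon \RR/k\ZZ \to M$ with filling disk $\overline x$, consider the action
$$
\int_0^k H_t \bigl( x(t-\tau_1), \dots, x(t-\tau_J) \bigr)\,dt \,-\, \int_{\DD} \overline x^* \omega .
$$
Its critical points are the contractible $k$-periodic solutions of
\begin{equation} \label{e:basic}
\dot x(t) \,=\, \sum_{i=1}^J X^i_{H_{t+\tau_i}} \bigl( x(t+\tau_i-\tau_1), \dots, x(t+\tau_i-\tau_J) \bigr),
\end{equation}
where $X^i$ is the Hamiltonian vector field in the $i$-th variable. This variational notion of a Hamiltonian delay equation is due to Albers, Frauenfelder and Schlenk~\cite{AFS19,AFS20}. We shall work with a wider class, given in Definition~\ref{d:delay}, that also allows for distributed delays and contains the equations of~\cite{AFS19}.

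The papers \cite{AFS19,AFS20} ask whether the Arnold conjectures survive the introduction of delay, and prove lower bounds for the number of $1$-periodic solutions on symplectically aspherical manifolds. For non-degenerate solutions, the Arnold bound is the sum of the Betti numbers, $\SB(M) = \dim H_*(M;\QQ)$.

Without delay, exceeding this bound has drastic consequences. Franks~\cite{Fr92,Fr96} proved that a Hamiltonian diffeomorphism of~$S^2$ has either two or infinitely many periodic points. Hofer and Zehnder~\cite[p.~263]{HZ94} conjectured that in all dimensions a Hamiltonian diffeomorphism with more fixed points than necessary has infinitely many periodic points. Shelukhin~\cite{Sh22} proved this, with fixed points counted homologically, on monotone manifolds with semisimple quantum homology.

\begin{question}
Does a Hamiltonian delay equation with more $1$-periodic solutions than necessary have infinitely many periodic solutions?
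\end{question}

The theorems just quoted concern the iterates of a map. Equation~\eqref{e:basic} does not define a map, not even on a space of histories, since it contains both retarded and advanced terms.

\medskip \noindent
{\bf Delay equations by means of a memory construction.}
Embed $M$ into $\RR^d$ and cut a loop $x$ into pieces $x_j$ of duration one. A contracting linear recursion
$$
y_j \,=\, A\, y_{j-1} + B\, x_j , \qquad y_j \in \RR^m,
$$
can record the recent past of~$x$ as precisely as we wish, if $m$ is large. Together with its adjoint recursion it gives an ordinary Hamiltonian system on $M \times T^*\RR^m$ whose periodic orbits approximate those of the delay equation. The memory behaves like a product of saddles. We can therefore implant it at each of the $(2g)^m$ critical points of $W = \Sigma_g^m$ all of whose coordinates are saddles, where $\Sigma_g$ is a closed surface of genus~$g$ carrying a perfect Morse function. Since $\SB(W) = (2g+2)^m$, the other critical points become negligible as $g \to \infty$. In this way classical Floer theory on the closed manifold $M \times W$, with all counts divided by $\SB(W)$, applies to the delay equation.

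Shelukhin's proof combines two facts on Floer barcodes: the total bar length grows linearly under iteration, and the length of a single finite bar is uniformly bounded. The second fact uses semisimplicity, and we lose it in passing to $M \times W$. We replace it by a different mechanism. If long bars exist, then they can be concatenated, and their numbers multiply (Proposition~\ref{p:concat}). Hence long bars create many solutions too, though of a much larger period.

Recall that $M$ is {\it monotone}\/ if $[\omega] = \kappa\, c_1$ on $\pi_2(M)$ for some $\kappa>0$. For a field $\KK$ let $Q(M;\KK)$ be $H_*(M;\KK)$ with the quantum product, the Novikov variable being set to~$1$. We say that $M$ has {\it semisimple quantum homology}\/ if $Q(M;\QQ)$ is a product of fields. Examples are $\CC P^n$, the complex Grassmannians, and their monotone products, see~\cite{EP03,Sh22}. All periods in this paper are integers.

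\begin{theorem} \label{t:main}
Let $(M,\omega)$ be a closed monotone symplectic manifold with semisimple quantum homology. Consider a Hamiltonian delay equation on~$M$, for instance~\eqref{e:basic}. Assume that its contractible $1$-periodic solutions are non-degenerate and that there are more than $\SB(M)$ of them. Then for every sufficiently large prime~$p$ there is a contractible $p$-periodic solution that is not $1$-periodic.
\end{theorem}

A solution is non-degenerate if the Hessian of the action has trivial kernel, which is a generic condition (Lemma~\ref{l:generic}). The delays need be neither small nor commensurable, and nothing is assumed on solutions of higher period.

\begin{corollary} \label{c:dichotomy}
Let $M$ be as above, and assume that the contractible $k$-periodic solutions are non-degenerate for every~$k$. Then the number of contractible periodic solutions is either exactly $\SB(M)$ or infinite. In particular, it is $2$ or infinite on~$S^2$, and $n+1$ or infinite on $\CC P^n$.
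\end{corollary}

\begin{example}
Take $M = S^2 \subset \RR^3$, a symmetric matrix $\mathsf J$, a smooth $1$-periodic field $\mathsf B(t) \in \RR^3$ and $\tau > 0$. The Hamiltonian $\langle x(t), \mathsf J x(t-\tau) + \mathsf B(t) \rangle$ yields
$$
\dot x(t) \,=\, x(t) \times \bigl( \mathsf J x(t-\tau) + \mathsf J x(t+\tau) + \mathsf B(t) \bigr).
$$
This is the equation for the travelling waves $S_j(t) = x(t+j\tau)$ of an infinite classical Heisenberg spin chain in the field $\mathsf B(t+j\tau)$. If the $1$-periodic waves are non-degenerate and there are at least three of them, then there are waves of every large prime period.
\end{example}

Franks' theorem needs no non-degeneracy assumption. In the class of Definition~\ref{d:delay}, such an assumption is indispensable.

\begin{theorem} \label{t:example}
For every $N \geq 2$ there is a Hamiltonian delay equation on~$S^2$ with exactly $N$ periodic solutions.
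\end{theorem}

\noindent
{\bf Comparison with previous results.}
The lower bounds in \cite{AFS19,AFS20} are for one fixed period and require $[\omega]|_{\pi_2(M)}=0$, which excludes the sphere. Liu~\cite{Liu12} finds solutions of one prescribed period for certain delay systems on $\RR^{2n}$, and Albers--Seifert~\cite{AS22} continue non-degenerate periodic orbits of an ODE to small delay. We know of no earlier theorem of Franks or Hofer--Zehnder type for delay equations.

Without delay, Theorem~\ref{t:main} is the non-degenerate case of Shelukhin's theorem over~$\QQ$. That theorem has since been reproved in special cases~\cite{Al20,CGG22} and extended beyond monotone manifolds \cite{AL25,BX23,BSWX26}, always for diffeomorphisms. Related results for systems on $\RR^{2n}$ that are hyperbolic at infinity are due to G\"urel~\cite{Gu14}.

Several of our tools are borrowed. We use as a black box the Smith inequality of~\cite{Sh22}, which builds on \cite{Se15,SZ21}. Trading delay for auxiliary linear equations is the idea of the classical chain trick~\cite{Fa73}. The combination of idempotents and Poincar\'e duality in Section~\ref{s:bars} is inspired by \cite{EP03,KS21,Sh22}, and Lemma~\ref{l:iterates} follows Bott's treatment of iterated geodesics~\cite{Bo56}. What is new is the passage to closed manifolds by surfaces of large genus, and the multiplicativity of long bars.

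\medskip
In Section~\ref{s:action} we define our class of equations. Section~\ref{s:memory} describes the memory construction, and Section~\ref{s:approx} applies it to a given delay equation. In Section~\ref{s:bars} we concatenate long bars. Theorem~\ref{t:main} and its corollary are proved in Section~\ref{s:proof}, and Theorem~\ref{t:example} in Section~\ref{s:degenerate}.


\section{Delay equations and their action functionals} \label{s:action}

From now on $M$ is monotone, so that $\Gamma = [\omega](\pi_2(M)) \subset \RR$ is discrete. Our sign convention is $\omega(X_H,\cdot) = -dH$. Fix an embedding $M \subset \RR^d$. For $z \in M$ let $\Omega(z) \colon \RR^d \to T_zM$ be the linear map that sends $v$ to the Hamiltonian vector field of $\langle v, \cdot \rangle|_M$ at~$z$. Abbreviate $\EE = L^2([0,1],\RR^d)$. The {\it pieces}\/ of a curve $x \colon \RR \to \RR^d$ are
$$
x_j \in \EE, \qquad x_j(t) = x(j-1+t), \qquad j \in \ZZ .
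$$
This identifies $L^2(\RR/k\ZZ,\RR^d)$ with $\EE^k$.

\begin{definition} \label{d:delay}
A $C^1$ function $F$ on a Hilbert space is {\it tame}\/ if its gradient has a G\^ateaux derivative $\nabla^2F$, if $F$, $\nabla F$ and $\nabla^2 F$ are bounded, and if $(u,v) \mapsto \nabla^2F(u)v$ is continuous. A {\it delay Hamiltonian}\/ is a tame function $F \colon \EE^{\ell+1} \to \RR$, for some $\ell \geq 0$. Its {\it Hamiltonian delay equation}\/ for $x \in W^{1,2}_{\rm loc}(\RR,M)$ is
\begin{equation} \label{e:delay}
\dot x_j \,=\, \Omega(x_j) \sum_{a=0}^{\ell} \nabla_a F (x_{j+a}, x_{j+a-1}, \dots, x_{j+a-\ell}), \qquad j \in \ZZ,
\end{equation}
where $\nabla_0, \dots, \nabla_\ell$ are the partial gradients.
\end{definition}

\begin{example}
Let $S \colon \EE^{\ell+1} \to L^2([0,1]^a,\RR^{d'})$ be a bounded linear map, and let $H$ be a smooth compactly supported function on $[0,1]^a \times \RR^{d'}$. By dominated convergence, $F(u) = \int H(s,(Su)(s))\,ds$ is tame. If $S$ evaluates a curve at the times $t-\tau_1, \dots, t-\tau_J$, where $\tau_i \leq \ell$, we obtain~\eqref{e:basic}. Convolution operators give distributed delays, and the iterated graph maps give the equations of~\cite{AFS19}.
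\end{example}

For a tame function $G$ on $\EE^k$ and a contractible loop $x \in W^{1,2}(\RR/k\ZZ,M)$ set
$$
\cA_G(x) \,=\, G(x) - \int_{\DD} \overline x^*\omega \;\in\; \RR/\Gamma .
$$
The critical points of $\cA_G$ are the contractible solutions of
\begin{equation} \label{e:crit}
\dot x \,=\, \Omega(x)\, \nabla G(x).
\end{equation}
Denote their number by $N(G)$. We call $G$ {\it non-degenerate}\/ if at each of them the linearization of~\eqref{e:crit} has trivial kernel. For a delay Hamiltonian~$F$, the $k$-periodic solutions of~\eqref{e:delay} are the solutions of~\eqref{e:crit} for
$$
G(u) \,=\, F_k(u) \,:=\, \sum_{j \in \ZZ/k\ZZ} F(u_j, u_{j-1}, \dots, u_{j-\ell}).
$$

For tame functions on $\EE^k$ we write $G_\nu \to G$ if the gradients $\nabla G_\nu$ are uniformly bounded and if $u_\nu \to u$, $v_\nu \to v$ imply
$$
G_\nu(u_\nu) \to G(u), \quad \nabla G_\nu(u_\nu) \to \nabla G(u), \quad \nabla^2 G_\nu(u_\nu)v_\nu \to \nabla^2 G(u)v .
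$$

\begin{lemma} \label{l:stable}
Let $G$ be non-degenerate and $G_\nu \to G$. Then $N(G)$ is finite, and for large~$\nu$ the function $G_\nu$ is non-degenerate with $N(G_\nu) = N(G)$. Suitably numbered, the critical points of $\cA_{G_\nu}$ converge in $W^{1,2}$ to those of~$\cA_G$.
\end{lemma}

\begin{proof}
By~\eqref{e:crit}, a sequence of critical points of the $\cA_{G_\nu}$ is bounded in $W^{1,2}$. A subsequence converges uniformly, and then by~\eqref{e:crit} in $W^{1,2}$, to a critical point of~$\cA_G$. In the same way, the critical set of $\cA_G$ is compact.

In a chart centred at a critical point of~$\cA_G$, write the equations~\eqref{e:crit} for $G$ and~$G_\nu$ as $s=0$ and $s_\nu=0$, where $s,s_\nu$ map a ball in $W^{1,2}$ to~$L^2$. Bounded sets in $W^{1,2}$ are relatively compact in~$L^2$. Hence the continuity and convergence of the Hessians hold in the norm of operators $W^{1,2} \to L^2$. It follows that $s$ and~$s_\nu$ are of class~$C^1$, that $s_\nu(0) \to 0$, and that $ds_\nu(\xi_\nu) \to ds(0)$ in norm whenever $\xi_\nu \to 0$. The operator $ds(0)$ is an injective compact perturbation of~$\partial_t$, and is thus invertible. On a small ball we therefore have $\|ds_\nu - ds(0)\| \leq \frac 12 \|ds(0)^{-1}\|^{-1}$ for all large~$\nu$. By the contraction principle, $s_\nu$ has exactly one zero in this ball, which is non-degenerate and tends to~$0$. In particular, the critical points of $\cA_G$ are isolated.
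\end{proof}

For a smooth function $P$ on $\RR/k\ZZ \times \RR^d$ that is supported over a fixed large ball, let $\overline P(u) = \int_0^k P(t,u(t))\,dt$.

\begin{lemma} \label{l:generic}
For every tame $G$, the set of $P$ for which $G + \overline P$ is non-degenerate is $C^2$-open and dense.
\end{lemma}

\begin{proof}
Openness follows from Lemma~\ref{l:stable}. The $C^1$ section $(x,P) \mapsto \dot x - \Omega(x) \nabla G(x) - X_P(x)$ is Fredholm of index zero in~$x$, and the vector fields $X_P(t,x(t))$ are dense in $L^2(x^*TM)$. The Sard--Smale theorem thus gives density among the functions of class~$C^3$, and by openness we can smooth them.
\end{proof}

\begin{lemma} \label{l:iterates}
Assume that $F_1$ is non-degenerate. Then the following holds for all large primes~$p$. If every contractible $p$-periodic solution is $1$-periodic, then $F_p$ is non-degenerate and $N(F_p) = N(F_1)$.
\end{lemma}

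\begin{proof}
The $1$-periodic solutions, contractible or not, are bounded in $W^{1,2}$, and so they lie in finitely many free homotopy classes. For large~$p$ none of these classes has order~$p$. A $1$-periodic solution whose $p$-th iterate is contractible is then itself contractible. It remains to show that for each of the finitely many critical points $x$ of $\cA_{F_1}$, the $p$-th iterate is non-degenerate for large~$p$.

In a $1$-periodic $W^{1,2}$-frame of $x^*TM$, the linearization of~\eqref{e:delay} is $\cD = \partial_t - \cB$. Here $\cB$ commutes with integer shifts, and $(\cB\xi)|_{[0,1]} \in L^2$ is a bounded linear function of $\xi|_{[-\ell,\ell+1]} \in C^0$. Hence
$$
\cD_\theta \colon W^{1,2}(\RR/\ZZ,\CC^{2n}) \to L^2(\RR/\ZZ,\CC^{2n}), \qquad \cD_\theta\, \xi = e^{-i\theta t}\, \cD (e^{i\theta t}\xi),
$$
is a family of compact perturbations of $\partial_t$ that is holomorphic in $\theta \in \CC$. Since $\cD_0$ is invertible, the analytic Fredholm theorem shows that $\cD_\theta$ is invertible for all but finitely many $\theta \in [0,2\pi]$. Decomposing into eigenspaces of the unit shift, we see that the $p$-periodic kernel of~$\cD$ is $\bigoplus_{j=0}^{p-1} \ker \cD_{2\pi j/p}$. For different primes the sets $\{2\pi j/p : 0<j<p\}$ are disjoint. The kernel thus vanishes for all but finitely many~$p$.
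\end{proof}


\section{The memory construction} \label{s:memory}

By a Hamiltonian on a symplectic manifold $X$ we mean a smooth function on $I \times X$, where $I$ is a compact interval. Its closed orbits are the trajectories that close up over~$I$. It is non-degenerate if its contractible closed orbits are, and $N(H)$ is their number. The action of such an orbit is $\int H\,dt$ minus the area of a filling disk. We write $H \# K$ for the concatenation in time, and $\|H\| = \int_I \max |H_t|\,dt$. Concatenations are made smooth and $1$-periodic by reparametrizing time, which affects neither orbits nor actions nor norms.

\begin{definition}
A {\it memory}\/ $\fm$ of length $k$ consists of a Euclidean space $Y = (\RR^m)^r$, whose $r$ factors we call {\it blocks}, a function $P$ as in Lemma~\ref{l:generic}, and for each $j \in \ZZ/k\ZZ$
\begin{itemize}
\item a diagonal matrix $\alpha_j \geq 0$ on $Y$, such that $\sum_j \alpha_j$ is positive definite;
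\item a linear map $B_j \colon \EE \to Y$, $B_ju = \int_0^1 B_j(t)u(t)\,dt$, with smooth kernel $B_j(t)$;
\item a smooth tame function $f_j \colon Y \to \RR$.
\end{itemize}
\end{definition}

Set $A_j = e^{-\alpha_j}$. Since $A_k \cdots A_1$ is a contraction, for every $u \in \EE^k$ the recursion
\begin{equation} \label{e:y}
y_j \,=\, A_j\, y_{j-1} + B_j u_j
\end{equation}
has a unique $k$-periodic solution $y_j(u)$. We obtain the tame function
$$
G_\fm(u) \,=\, \sum_{j=1}^k f_j \bigl( y_j(u) \bigr) + \overline P(u).
$$
Endow $M \times T^*Y$ with the form $\omega \oplus d\eta \wedge dy$. The {\it linear model}\/ of~$\fm$ is the Hamiltonian on this space that for $j=1,\dots,k$ runs through the following three phases, each for a time $t \in [0,1]$:
\begin{equation} \label{e:phases}
\begin{array}{ll}
\mbox{\it forget:} & -\langle \eta, \alpha_j y \rangle, \\[0.2em]
\mbox{\it write:} & \langle \eta, B_j(t)\, x \rangle + P(j-1+t,x), \\[0.2em]
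\mbox{\it read:} & f_j(y).
\end{array}
\end{equation}
The point $x \in M$ moves only during the writing phases. A closed orbit thus projects to a loop $x \colon \RR/k\ZZ \to M$.

\begin{lemma} \label{l:model}
This projection is a bijection from the contractible closed orbits of the linear model to the critical points of $\cA_{G_\fm}$. It preserves actions, and an orbit is non-degenerate if and only if its image is. All closed orbits lie in a bounded set that depends only on the $\alpha_j$ and on bounds for $B_j(t)$ and~$\nabla f_j$.
\end{lemma}

\begin{proof}
Let $y_j$ and $\eta_j$ be the values of $y$ and $\eta$ at the end of the $j$-th writing phase. Forgetting maps $(y,\eta)$ to $(A_jy, A_j^{-1}\eta)$. Writing fixes $\eta$ and adds $B_jx_j$ to~$y$. Reading fixes $y$ and subtracts $\nabla f_j(y)$ from~$\eta$. The closed orbits therefore correspond to the $k$-periodic solutions of the system formed by~\eqref{e:y} with $u=x$ and by
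\begin{align}
\eta_j \,&=\, A_{j+1}\, \eta_{j+1} + \nabla f_j(y_j), \label{e:eta} \\
\dot x_j \,&=\, \Omega(x_j)\, B_j^*\eta_j + X_P(x_j). \label{e:x}
\end{align}
Equations \eqref{e:y} and \eqref{e:eta} determine $y_j$ and $\eta_j$ uniquely from~$x$, and they give the bound. For $v \in \EE^k$, summation by parts yields
\begin{align*}
\sum_j \langle \nabla f_j(y_j), y_j(v) \rangle
\,&=\, \sum_j \langle \eta_j - A_{j+1}\eta_{j+1}, y_j(v) \rangle \\
\,&=\, \sum_j \langle \eta_j, y_j(v) - A_j y_{j-1}(v) \rangle
\,=\, \sum_j \langle B_j^*\eta_j, v_j \rangle .
\end{align*}
Hence substitution turns \eqref{e:x} into equation~\eqref{e:crit} for~$G_\fm$. The linearizations of \eqref{e:y} and \eqref{e:eta} are uniquely solvable too, and so the kernels of the two linearized problems agree. Finally, the integrand $H - \langle \eta, \dot y \rangle$ of the action equals $0$, $P$ and $f_j(y_j)$ in the three phases.
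\end{proof}

We next move the linear model to a closed manifold.

\begin{lemma} \label{l:surface}
For all $g \geq 1$ and $t_*>0$ there are a closed symplectic surface $(\Sigma,\sigma)$ of genus~$g$ and a Morse function $h$ on~$\Sigma$ with one maximum, one minimum and $2g$ saddles such that
\begin{itemize}
\item[(i)] near each saddle, $\sigma = d\eta \wedge dy$ and $h = -\eta y$ in suitable coordinates;
\item[(ii)] for $0 < t \leq t_*$ the fixed points of the time-$t$ map of $h$ are the critical points of~$h$, and they are non-degenerate.
\end{itemize}
\end{lemma}

\begin{proof}
Take such a Morse function with all saddles at level~$0$. Choose disjoint round Morse charts $D_i$ around the saddles and an area form $\sigma_0$ satisfying~(i) on the~$D_i$. Let $D_i' \subset D_i$ be the disk of half the radius. No non-constant closed orbit lies in a disk~$D_i$. Such an orbit therefore either crosses an annulus $D_i \setminus D_i'$ or avoids all the~$D_i'$. The periods of the non-constant closed orbits of a smooth vector field on a closed manifold are bounded away from zero. In both cases the orbit thus spends a time at least $t_0>0$ outside $\bigcup D_i'$, where $t_0$ does not depend on the orbit. Now multiply $\sigma_0$ by a positive function that is $1$ near the saddles and equal to a large constant~$c$ outside $\bigcup D_i'$. The periods become at least $c\,t_0$, and the angular velocities at the two extrema are divided by~$c$.
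\end{proof}

Let $t_*$ be at least as large as all entries of $\sum_j \alpha_j$. For $R>0$ let $W = \Sigma^m$, with the form $R^2\sigma$ on each factor. Then $\pi_2(W)=0$. Call a point of~$W$ {\it critical}\/ if all its coordinates are critical points of~$h$, and {\it principal}\/ if all of them are saddles. The numbers of these points are
$$
w \,=\, (2g+2)^m \,=\, \dim H_*(W) \qquad \mbox{and} \qquad w_0 \,=\, (2g)^m .
$$
Fix a smooth map $\psi \colon W \to T^*\RR^m$, independent of~$R$, that is given by the coordinates in~(i) near each principal point and that vanishes near the other critical points. Near a principal point, $R\psi$ is a symplectic chart.

Define the Hamiltonian $H_\fm$ on $M \times W^r$ by the same sequence of phases as in~\eqref{e:phases}. For forgetting take $R^2 \sum_i \alpha_{j,i}\, h(z_i)$, where the $\alpha_{j,i}$ are the diagonal entries of~$\alpha_j$ and the $z_i \in \Sigma$ are the coordinates of $W^r = \Sigma^{mr}$. For writing and reading, pull back the functions in~\eqref{e:phases} by applying $R\psi$ in each block.

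For $S \subset \{1,\dots,r\}$ let $\fm_S$ be the memory obtained by restricting $\alpha_j$ and~$f_j$ to the blocks in~$S$ and by projecting $B_j$ to these blocks. For $S = \emptyset$ the function $G_{\fm_S}$ is $\overline P$ plus a constant. We call $\fm$ {\it regular}\/ if all the $G_{\fm_S}$ are non-degenerate.

\begin{lemma} \label{l:closed}
Let $\fm$ be regular, and let $R$ be large in terms of $(\Sigma,\sigma,h,\psi)$, the $\alpha_j$, and bounds for $B_j(t)$ and $\nabla f_j$. Then $H_\fm$ is non-degenerate, and
\begin{equation} \label{e:count}
N(H_\fm) \,=\, \sum_S w_0^{|S|} (w-w_0)^{r-|S|}\, N(G_{\fm_S}).
\end{equation}
Each contractible closed orbit lies near a critical point $z$ of~$W^r$. Its action is that of the corresponding critical point of $\cA_{G_{\fm_S}}$, plus a constant that depends only on $z$, $R$ and the~$\alpha_j$. The constant vanishes if all blocks of $z$ are principal.
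\end{lemma}

\begin{proof}
The forgetting flows do not depend on~$R$. During writing and reading, the differential of $H_\fm$ along~$W^r$ is $O(R)$, and so the $W^r$-component of its vector field is $O(1/R)$, uniformly on $M \times W^r$. By Lemma~\ref{l:surface}\,(ii), the closed orbits of the forgetting phases alone are the critical points of~$W^r$. Gronwall's inequality and compactness now show that for large~$R$, the $W^r$-component of every closed orbit of $H_\fm$ stays in an arbitrarily small neighbourhood of a critical point~$z$.

Let $S$ be the set of blocks in which $z$ is principal. Near $M \times \{z\}$ the system is a product. One factor is the linear model of~$\fm_S$, restricted to a ball in the memory variables whose radius is proportional to~$R$. For large~$R$ this ball contains all closed orbits of the linear model. The other factor consists of the forgetting flows in the remaining blocks, whose only closed orbit near~$z$ is a non-degenerate rest point. Lemma~\ref{l:model} gives all the claims.
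\end{proof}

We call a closed orbit {\it principal}\/ if all blocks of $z$ are. Keep $\fm$ fixed and let $g \to \infty$, with $R = R(g)$ large. Since $w_0/w \to 1$,
\begin{equation} \label{e:limit}
N(H_\fm) \,=\, \bigl( N(G_\fm) + o(1) \bigr)\, w^r ,
\end{equation}
and only $o(w^r)$ of these orbits are not principal.


\section{Memories for a given delay equation} \label{s:approx}

Fix a delay Hamiltonian $F \colon \EE^{\ell+1} \to \RR$ with $F_1$ non-degenerate, and set $C = \sup |F|+1$. Also fix a compactly supported function $P_0$ on $\RR^d$ that is Morse on~$M$. For a memory $\fm$ of length one, let $\fm^k$ be the memory of length~$k$ that repeats the data of~$\fm$. Then $H_{\fm^k}$ generates the $k$-th iterate of the diffeomorphism generated by~$H_\fm$.

\begin{lemma} \label{l:approx}
There are memories $\fm_\nu$ of length one and with one block, with data $Y_\nu,\alpha_\nu,B_\nu,f_\nu$ and $P_\nu = P_0/\nu$, such that
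\begin{itemize}
\item[(i)] $G_{\fm_\nu^k} \to F_k$ for every $k \geq 1$;
\item[(ii)] $\sup|f_\nu| + \sup |P_\nu| \leq C$ for large $\nu$;
\item[(iii)] $\cA_{G_{\fm_\nu}}$ and $\cA_{F_1}$ have the same critical values for large $\nu$.
\end{itemize}
If $F_k$ is non-degenerate, then $\fm_\nu^k$ is regular and $N(G_{\fm_\nu^k}) = N(F_k)$ for large~$\nu$.
\end{lemma}

\begin{proof}
Let $\Pi_\nu$ be the orthogonal projection of $\EE$ onto the space $E_\nu$ of polynomials of degree at most~$\nu$. Set $Y_\nu = E_\nu^{\ell+1} \subset \EE^{\ell+1}$ and
\begin{align*}
B_\nu u \,&=\, (\Pi_\nu u, 0, \dots, 0), \\
A_\nu (v_0,\dots,v_\ell) \,&=\, (0,v_0,\dots,v_{\ell-1}) + \tfrac 1\nu \bigl( v_0, 2v_1, \dots, (\ell+1)v_\ell \bigr).
\end{align*}
The map $A_\nu$ is given by a triangular $(\ell+1) \times (\ell+1)$ matrix with distinct diagonal entries, which lie in $(0,1)$ if $\nu > \ell+1$. A basis of eigenvectors thus identifies $Y_\nu$ with some~$\RR^m$ in such a way that $A_\nu = e^{-\alpha_\nu}$ with $\alpha_\nu$ diagonal and positive. Norms on~$Y_\nu$ are nevertheless taken in $\EE^{\ell+1}$. The restriction $F|_{Y_\nu}$ is of class~$C^2$. Choose a smooth function $f_\nu$ within $1/\nu$ of it in the uniform $C^2$-norm.

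The $k$-periodic solution of \eqref{e:y} is
$$
y_j(u) \,=\, (1-A_\nu^k)^{-1} \sum_{i=0}^{k-1} A_\nu^i B_\nu u_{j-i}.
$$
It is obtained by applying a real matrix to $(\Pi_\nu u_1, \dots, \Pi_\nu u_k)$. As $\nu \to \infty$, the matrix of $A_\nu$ tends to the nilpotent shift, and $\Pi_\nu$ tends strongly to the identity. Therefore
\begin{equation} \label{e:history}
y_j(u) \,\to\, (u_j, u_{j-1}, \dots, u_{j-\ell}),
\end{equation}
and these uniformly bounded linear maps converge strongly together with their adjoints. The chain rule now gives~(i), and (ii) is clear.

To achieve (iii) we correct $f_\nu$. Let $x^1,\dots,x^N$ be the critical points of $\cA_{F_1}$. The points $z^i = (x^i_1, \dots, x^i_1) \in \EE^{\ell+1}$ are distinct. Choose radial bump functions $\chi_i$ on $\EE^{\ell+1}$ that are $1$ near $z^i$ and $0$ near the other points. By Lemma~\ref{l:stable}, the critical points $x^i_\nu$ of $\cA_{G_{\fm_\nu}}$ converge to~$x^i$, and $\cA_{F_1}(x^i) - \cA_{G_{\fm_\nu}}(x^i_\nu)$ is represented by real numbers $s^i_\nu \to 0$. Add $\sum_i s_\nu^i \chi_i$ to~$f_\nu$. Then (i) and~(ii) still hold. Since $y_1(x^i_\nu) \to z^i$, for large~$\nu$ the loops $x_\nu^i$ are still critical, and they now have the required actions. By Lemma~\ref{l:stable} there are no other critical points.

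The last claim follows from Lemma~\ref{l:stable}, and from the fact that for large~$\nu$ the $k$-periodic orbits of $P_0/\nu$ are constant and non-degenerate.
\end{proof}

For a Hamiltonian $H$ on $M \times W$, let $H^{(i)}$ be its pull-back to $M \times W^r$ under the projection to $M$ and the $i$-th factor~$W$. The next lemma says that a long periodic problem is a concatenation of shorter ones, up to a bounded error at each joint.

\begin{lemma} \label{l:splice}
Let $q = k_1 + \dots + k_r$ with $r \geq 2$ and all $k_i > \ell$, and assume that $F_q$ is non-degenerate. For large~$\nu$ there is a regular memory $\fn$ of length~$q$ on $Y_\nu^r$ with $N(G_\fn) = N(F_q)$ such that, for all $g$ and~$R$,
$$
\bigl\| H_\fn - H_1^{(1)} \# \cdots \# H_r^{(r)} \bigr\| \,\leq\, 2r\ell C+1, \qquad \mbox{where } H_i = H_{\fm_\nu^{k_i}} .
$$
\end{lemma}

\begin{proof}
Split $\{1,\dots,q\}$ into consecutive intervals $I_1,\dots,I_r$ of lengths $k_1,\dots,k_r$. Write $y \in Y_\nu^r$ as $(y^1,\dots,y^r)$, with $y^i = (y^{i,0},\dots,y^{i,\ell}) \in E_\nu^{\ell+1}$ and $i \in \ZZ/r\ZZ$. For $j \in I_i$ let $\alpha_j$ and~$B_j$ be $\alpha_\nu$ and~$B_\nu$ in the $i$-th block, and zero in the other blocks. With $f_j(y) = f_\nu(y^i)$ and $P=P_\nu$ we would obtain exactly the Hamiltonian $H_1^{(1)} \# \cdots \# H_r^{(r)}$. We change $r\ell$ of the functions~$f_j$. If $j$ is the $a$-th element of~$I_i$ and $a \leq \ell$, we put instead
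\begin{equation} \label{e:splice}
f_j(y) \,=\, f_\nu \bigl( y^{i,0}, \dots, y^{i,a-1},\, y^{i-1,0}, \dots, y^{i-1,\ell-a} \bigr).
\end{equation}

During $I_i$ the $i$-th block solves the $k_i$-periodic recursion fed by the pieces $u_j$ with $j \in I_i$, and at all other times it is frozen. Apply~\eqref{e:history} at the $a$-th element $j$ of~$I_i$. If $a > \ell$, then $y^i$ tends to $(u_j,\dots,u_{j-\ell})$. If $a \leq \ell$, then the first $a$ entries of $y^i$ tend to $u_j, \dots, u_{j-a+1}$, while the frozen block $y^{i-1}$ tends to $(u_{j-a}, \dots, u_{j-a-\ell})$. In both cases the argument of $f_\nu$ tends to $(u_j, \dots, u_{j-\ell})$, with indices modulo~$q$. As before it follows that $G_\fn \to F_q$.

By Lemma~\ref{l:generic} we can change $P$ by at most $1/\nu$ in the $C^2$-norm so that the finitely many functions $G_{\fn_S}$ become non-degenerate. Still $G_\fn \to F_q$, whence $N(G_\fn) = N(F_q)$ for large~$\nu$. Each change~\eqref{e:splice} contributes at most $2C$ to the distance, and the change of~$P$ at most $q/\nu \leq 1$.
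\end{proof}


\section{Concatenation of long bars} \label{s:bars}

\noindent
{\bf Input from Floer theory.}
Let $X$ be a closed monotone symplectic manifold and $\KK$ a field. Let $\Lambda$ be the Novikov field of series $\sum c_j T^{\lambda_j}$ with $c_j \in \KK$ and real $\lambda_j \to \infty$. Let $\Lambda_0$ and $\Lambda_+$ consist of the elements of non-negative and of positive valuation. For a non-degenerate Hamiltonian~$H$, the Floer complex $\CF(H)$ is the free $\ZZ_2$-graded $\Lambda_0$-module on the contractible closed orbits, where a Floer cylinder of energy~$E$ is counted with weight $\pm T^E$. We use the following known facts.

\smallskip \noindent
{\bf (F1)} {\it Normal form}~\cite{UZ16}. The complex $\CF(H)$ has a homogeneous basis consisting of $\dim H_*(X;\KK)$ cycles $\xi_i$ and of pairs $\zeta_j,\theta_j$ with $\partial \zeta_j = T^{\beta_j}\theta_j$ and $\beta_j>0$. The $\beta_j$ are the lengths of the {\it finite bars}. They do not change under field extensions. There are disjoint pairs of orbits, one for each~$j$, whose action difference is $\beta_j$ modulo $[\omega](\pi_2(X))$. We set
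$$
\beta_{\tot}(H) = \sum_j \beta_j, \qquad \beta_{\max}(H) = \max_j \beta_j,
$$
both being $0$ if there is no finite bar, and
$$
N_L(H) \,=\, \dim H_*(X;\KK) + 2\, \# \{ j : \beta_j \geq L \}.
$$

\noindent
{\bf (F2)} {\it Continuity}~\cite{Us13}. $\beta_{\max}(H) \leq 2\|H\|$ and $|\beta_{\max}(H) - \beta_{\max}(K)| \leq 2\|H-K\|$.

\smallskip \noindent
{\bf (F3)} {\it Smith inequality}~\cite[Theorem D]{Sh22}. If $\KK$ has characteristic $p>0$, and if $H$ and its $p$-fold concatenation $H^{\#p}$ are non-degenerate, then
$$
\beta_{\tot}(H^{\# p}) \,\geq\, p\, \beta_{\tot}(H).
$$
No assumption on the quantum homology of $X$ is made here.

\smallskip
For $0 < L \leq \infty$ let $\Lambda_L = \Lambda_+/T^L\Lambda_+$, where $T^\infty = 0$. The $\Lambda_0$-module
$$
V_L(H) \,=\, H_* \bigl( \CF(H) \otimes_{\Lambda_0} \Lambda_L \bigr)
$$
is Floer homology over $\Lambda$ in the action window $[-L,0)$. For degenerate~$H$ it is defined as the direct limit over non-degenerate Hamiltonians decreasing to~$H$. It depends only on the mean value of~$H$ and on the homotopy class of the path generated by~$H$. If $\overline H$ generates the reversed path, we thus have
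$$
V_L(H \# \overline H) \,=\, V_L(0) \,=\, H_*(X;\KK) \otimes \Lambda_L .
$$
Let $\int \colon V_L(0) \to \Lambda_L$ be the coefficient of the point class. The remaining facts are the standard properties of continuation maps and of the filtered pair-of-pants product, see \cite{PSS96,Sc00,EP03,Us10,PSSt17} and~\cite[Chapter~12]{MS12}.

\smallskip \noindent
{\bf (F4)} {\it Continuation.} If $\|H-K\| \leq D$, then multiplication by $T^{2D}$ on $V_L(H)$ factors $\Lambda_0$-linearly through $V_L(K)$.

\smallskip \noindent
{\bf (F5)} {\it Products.} There are associative $\Lambda_0$-bilinear products $* \colon V_L(H) \times V_L(K) \to V_L(H \# K)$, compatible with the maps $V_\infty \to V_L$. They give the quantum product on $V_L(0)$, and also under the isomorphisms $V_\infty(H) \otimes \Lambda \cong H_*(X;\KK) \otimes \Lambda$. The classes in $V_L(0)$ act by the quantum cap product from either side, and so they are graded central. For homogeneous $a \in V_L(H)$, $a' \in V_L(\overline H)$, $c \in V_L(K)$, $c' \in V_L(\overline K)$ we therefore have
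\begin{equation} \label{e:four}
(a*c)*(c'*a') \,=\, \pm\, (a*a')*(c*c') \;\in\; V_L(0).
\end{equation}

\noindent
{\bf (F6)} {\it Duality.} For non-degenerate $H$ the complex $\CF(\overline H)$ is dual to $\CF(H)$. Up to sign, the induced pairing $V_L(H) \times V_L(\overline H) \to \Lambda_L$ is $\int a*a'$.

\smallskip \noindent
{\bf (F7)} {\it K\"unneth formula.} On a monotone product, $\CF(H \oplus K) = \CF(H) \otimes \CF(K)$. The resulting cross products on the modules $V_L$ commute with~$*$ up to sign.

\smallskip
No action is lost in (F5)--(F7), because the maps and chain homotopies come from Hamiltonian connections that are flat up to an arbitrarily small perturbation. For instance, both sides of~\eqref{e:four} count solutions on a sphere with four inputs and one output. The connection is $H_t\,dt$ on a strip from $a$ to~$a'$, it is $K_t\,dt$ on a disjoint strip from $c$ to~$c'$, and it vanishes elsewhere. The two sides differ only in the conformal structure.

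\medskip \noindent
{\bf The concatenation inequality.}
From now on $M$ is as in Theorem~\ref{t:main}, and $b = \SB(M)$.

\begin{lemma} \label{l:idem}
Let $p$ be a large prime and $\KK = \overline\FF_p$. Then $H_*(M;\KK)$ has dimension~$b$ and lies in even degrees, and there is a set $\cE$ of $b$ classes in $H_*(M;\KK) \otimes \Lambda_0$ such that $\sum_{e \in \cE} e = T^{n\kappa}[M]$, such that $\gamma_e := \int e$ lies in $\KK \setminus \{0\}$, and such that
\begin{equation} \label{e:idem}
z*e \,=\, \gamma_e^{-1} \Bigl( \int z*e \Bigr)\, e \qquad \mbox{for all } z \in H_*(M;\KK) \otimes \Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Odd classes in $Q(M;\QQ)$ have square zero, and so they vanish. On integral homology modulo torsion the quantum product has integer structure constants, and by semisimplicity its trace form has non-zero discriminant. Let $p$ divide neither this discriminant nor the order of the torsion of $H_*(M;\ZZ)$. Then $Q(M;\KK) \cong \KK^b$ as an algebra.

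For a class $z$ of codimension~$2j$ set $z^\sharp = T^{-j\kappa}z$. A sphere class~$A$ contributes to the quantum product with weight $T^{\kappa c_1(A)}$ and lowers the codimension by $2c_1(A)$. Hence $\sharp$ extends to an isomorphism of algebras from $Q(M;\KK) \otimes \Lambda$ to the quantum homology over~$\Lambda$. Let $\cE$ consist of the classes $e = T^{n\kappa}\epsilon^\sharp$, where $\epsilon$ runs through the minimal idempotents of $Q(M;\KK)$. These classes have coefficients in~$\Lambda_0$ and add up to $T^{n\kappa}[M]$, and $\int e = \int \epsilon \in \KK$. This number is not zero, since the Poincar\'e pairing $\int z*z'$ on $Q(M;\KK)$ is non-degenerate and $z*\epsilon$ is always a multiple of~$\epsilon$. Finally, $z*e$ is a multiple of~$e$, and applying $\int$ determines the factor.
\end{proof}

\begin{proposition} \label{p:concat}
Let $\KK$ be as in Lemma~\ref{l:idem}. Let $W$ be a closed connected symplectic manifold with $\pi_2(W)=0$, and let $w = \dim H_*(W;\KK)$. Let $H,H'$ on $M \times W$ and $K$ on $M \times W^r$, where $r \geq 2$, be non-degenerate Hamiltonians with
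$$
\bigl\| K - H^{(1)} \# \cdots \# H^{(r-1)} \# H'^{(r)} \bigr\| \,\leq\, D .
$$
If $2D + r(n\kappa+4) < L < \infty$, then
$$
N(K) \,\geq\, w \left( \frac{N_L(H)}{b} \right)^{r-1}.
$$
\end{proposition}

It is essential that the condition on $L$ does not involve~$W$.

\begin{proof}
Set $\lambda = n\kappa+2$. For $e \in \cE$ and any Hamiltonian $\widetilde H$ on $M \times W$ or on $M \times W^r$, pair $V_L(\widetilde H)$ with the module of the reversed Hamiltonian by
$$
\langle a,a' \rangle_e \,=\, \int (a*a')*e \;\in\; \Lambda_L .
$$
Here $e$ stands for $e \times [W]$ or $e \times [W^r]$. An {\it $e$-system of size~$\mu$}\/ consists of homogeneous classes $a_1,\dots,a_\mu$ and $a_1',\dots,a_\mu'$ for which the matrix $\langle a_i,a_j' \rangle_e$ is diagonal, with diagonal entries of valuation at most~$\lambda$.

\medskip \noindent
{\bf Step 1.} {\it For some $e \in \cE$, the Hamiltonian $H$ has an $e$-system of size at least $N_L(H)/b$.}

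\smallskip
Consider the basis elements $\xi_i$ from~(F1), together with those $\zeta_j,\theta_j$ for which $\beta_j \geq L$. These $N_L(H)$ elements are cycles modulo~$T^L$, and so are the corresponding elements of the dual basis. Multiplying by~$T$ and adjusting signs, we obtain from~(F6) classes $a_i \in V_L(H)$ and $a_i' \in V_L(\overline H)$ with $\int a_i*a_j' = T^2 \delta_{ij}$. Let $Z_e$ be a lift to $\Lambda_+$ of the matrix $\langle a_i,a_j' \rangle_e$. By Lemma~\ref{l:idem},
$$
\sum_{e \in \cE} Z_e \,\equiv\, T^\lambda \cdot {\rm Id} \quad \mbox{modulo } T^L\Lambda_+ .
$$
Matrices over the valuation ring $\Lambda_0$ have a Smith normal form. Let $\rk_\lambda Z_e$ be the number of its diagonal entries of valuation at most~$\lambda$. Deleting the other entries we get a matrix $Z_e'$ of rank $\rk_\lambda Z_e$ such that all entries of $Z_e - Z_e'$ have valuation larger than~$\lambda$. Then $T^{-\lambda}\sum_e Z_e'$ is the identity modulo~$\Lambda_+$, and hence is invertible. Therefore
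\begin{equation} \label{e:ranks}
\sum_{e \in \cE} \rk_\lambda Z_e \,\geq\, N_L(H).
\end{equation}
The two changes of basis that bring $Z_e$ into normal form produce an $e$-system of size $\rk_\lambda Z_e$. Its classes can be taken homogeneous, since $Z_e$ can be taken block diagonal with respect to parity. Step~1 follows.

\medskip \noindent
{\bf Step 2.} {\it For every $e \in \cE$, the Hamiltonian $H'$ has an $e$-system of size~$w$.}

\smallskip
Repeat Step~1 in $V_\infty$, using only the $bw$ cycles~$\xi_i$. Instead of~\eqref{e:ranks} we get $\sum_e \rk_\lambda Z_e \geq bw$. By~\eqref{e:idem}, multiplication by $e$ on the quantum homology of $M \times W$ has rank~$w$ over~$\Lambda$. By~(F5), each $Z_e$ thus has rank at most~$w$. Hence $\rk_\lambda Z_e = w$ for every~$e$. Now map the resulting $e$-systems to~$V_L$.

\medskip \noindent
{\bf Step 3.} {\it The pairings are multiplicative.}

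\smallskip
Write $H_1 = \dots = H_{r-1} = H$ and $H_r = H'$, and $K_0 = H_1^{(1)} \# \cdots \# H_r^{(r)}$. Take homogeneous classes $c_i \in V_L(H_i)$ and $c_i' \in V_L(\overline H_i)$. Let $\hat c_i \in V_L(H_i^{(i)})$ be the cross product of $c_i$ with the class $T[W^{r-1}] \in V_L(0)$ on the other factors~$W$, and define $\hat c_i'$ in the same way. We claim that
\begin{equation} \label{e:mult}
\bigl\langle \hat c_1 * \dots * \hat c_r,\; \hat c_r' * \dots * \hat c_1' \bigr\rangle_e
\,=\, \pm\, \gamma_e^{1-r}\, T^{2r} \prod_{i=1}^r \langle c_i,c_i' \rangle_e .
\end{equation}
By repeated use of \eqref{e:four}, the left-hand side is $\pm \int (\hat c_1*\hat c_1') * \dots * (\hat c_r*\hat c_r')*e$. By~(F7), $\hat c_i*\hat c_i'$ is, up to sign, the cross product of $c_i*c_i'$ with $T^2[W^{r-1}]$. The quantum product of $M \times W^r$ is the tensor product of the quantum product of~$M$ and the intersection product of~$W^r$. In the $i$-th factor~$W$ all classes but the $i$-th are fundamental. If $z_i \in H_*(M;\KK) \otimes \Lambda_L$ denotes the push-forward of $c_i*c_i'$ to~$M$, the left-hand side thus equals
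$$
\pm\, T^{2r} \int z_1 * \dots * z_r * e .
$$
By \eqref{e:idem} we have $z_i*e = \gamma_e^{-1} \langle c_i,c_i' \rangle_e\, e$. This proves~\eqref{e:mult}.

\medskip \noindent
{\bf Step 4.} {\it Conclusion.}

\smallskip
Take $e$ from Step~1, and insert into~\eqref{e:mult} all choices of members of the $e$-systems of $H$ and~$H'$. We obtain $\mu \geq w\,(N_L(H)/b)^{r-1}$ classes in $V_L(K_0)$ and as many in $V_L(\overline K_0)$. Their pairing matrix~$Z$ is diagonal, with diagonal entries of valuation at most $r(\lambda+2) < L-2D$. The image of
$$
T^{2D} Z \colon \Lambda_0^\mu \to \Lambda_L^\mu
$$
is therefore a direct sum of $\mu$ non-zero cyclic modules. Since $\Lambda_0$ is a local ring, it cannot be generated by fewer than $\mu$ elements.

On the other hand, by~(F4) this map factors through $V_L(K)$, which is a subquotient of $\Lambda^{N(K)}$. A finitely generated $\Lambda_0$-submodule of $\Lambda^{N(K)}$ is free of rank at most $N(K)$. The image of $\Lambda_0^\mu$ in $V_L(K)$ can thus be generated by $N(K)$ elements. Hence $\mu \leq N(K)$.
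\end{proof}


\section{Proof of the Hofer--Zehnder conjecture for delay equations} \label{s:proof}

\noindent
{\it Proof of Theorem~\ref{t:main}.}
Let $F \colon \EE^{\ell+1} \to \RR$ be the delay Hamiltonian, let $N = N(F_1) > b$, and let $C = \sup|F|+1$. Call a prime $p$ {\it bad}\/ if every contractible $p$-periodic solution is $1$-periodic. We assume that there are infinitely many bad primes and derive a contradiction.

\medskip \noindent
{\bf Step 1.} {\it Choices.}
Since $\Gamma$ is discrete, there is $\delta>0$ such that no number in $(0,\delta)$ is congruent modulo~$\Gamma$ to a difference of two, possibly equal, critical values of~$\cA_{F_1}$. Set $\varepsilon = \delta/(6bC)$. Fix $r \geq 2$ with
\begin{equation} \label{e:r}
(1+\varepsilon)^{r-1} \,>\, N ,
\end{equation}
and set $D = 2r\ell C+2$. Next choose a bad prime $p>\ell$ so large that Lemma~\ref{l:idem} holds for~$p$, that Lemma~\ref{l:iterates} holds for all primes $\geq p$, and that
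$$
L \,:=\, \frac{\delta\, p}{3N} \,>\, 2D + r(n\kappa+4).
$$
We work over $\KK = \overline \FF_p$. Choose a second bad prime $q > rp$, and write
$$
q = k_1 + \dots + k_r, \qquad k_1 = \dots = k_{r-1} = p, \quad k_r > p .
$$
By Lemma~\ref{l:iterates}, $F_p$ and $F_q$ are non-degenerate and $N(F_p) = N(F_q) = N$.

Now fix a large $\nu$. Lemmas~\ref{l:approx} and~\ref{l:splice} provide a memory $\fm = \fm_\nu$, with data $\alpha,B,f,P$, and a memory~$\fn$, such that $\fm$, $\fm^p$ and $\fn$ are regular and
$$
N(G_\fm) \,=\, N(G_{\fm^p}) \,=\, N(G_\fn) \,=\, N.
$$
Let $t_*$ be $q$ times the largest entry of~$\alpha$. Last of all we let $g \to \infty$, each time with $R$ large, and we use the same manifold $W$ for all memories. The manifolds $M \times W$ and $M \times W^r$ are monotone, with the same group~$\Gamma$ as~$M$. Abbreviate $H = H_{\fm^p} = (H_\fm)^{\# p}$.

\medskip \noindent
{\bf Step 2.} {\it For large $g$ we have $\beta_{\tot}(H) \geq \delta p w/3$.}

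\smallskip
By \eqref{e:limit} and (F1), the Hamiltonian $H_\fm$ has $\frac 12 (N-b+o(1))\,w$ finite bars. For all but $o(w)$ of them, both associated orbits are principal. By Lemmas~\ref{l:closed} and~\ref{l:approx}\,(iii), the actions of principal orbits are critical values of~$\cA_{F_1}$. These bars have positive length, and hence length at least~$\delta$. Since $N-b \geq 1$ we get $\beta_{\tot}(H_\fm) \geq \delta w/3$ for large~$g$. Now apply~(F3).

\medskip \noindent
{\bf Step 3.} {\it We have $\beta_{\max}(H) \leq 2Cp$.}

\smallskip
For $s \in [0,1]$ let $K_s$ be obtained from $H$ by replacing $f$ by~$0$ and $B$ by~$sB$. The function $G$ of this memory is $\overline P$, whatever~$s$ is. By Lemma~\ref{l:closed}, for large~$R$ all the $K_s$ are non-degenerate and have the same set of actions. By (F1) and~(F2), $\beta_{\max}(K_s)$ is a continuous function of~$s$ with values in a countable set, and so it is constant.

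The Hamiltonian $K_0$ is the sum of a Hamiltonian on~$M$ of norm at most $p \sup|P|$ and a Hamiltonian on~$W$ with exactly $w = \dim H_*(W)$ closed orbits. The Floer differential of the latter vanishes. By (F7) and~(F2), $\beta_{\max}(K_1) = \beta_{\max}(K_0) \leq 2p \sup |P|$. Since $\|H-K_1\| \leq p \sup|f|$, the claim follows from~(F2) and Lemma~\ref{l:approx}\,(ii).

\medskip \noindent
{\bf Step 4.} {\it For large $g$ we have $N_L(H) \geq (1+\varepsilon)\,bw$.}

\smallskip
By \eqref{e:limit}, $H$ has $\frac 12(N-b+o(1))\,w \leq Nw/2$ finite bars. Those shorter than~$L$ contribute at most $LNw/2 = \delta pw/6$ to $\beta_{\tot}(H)$. By Step~2 the others contribute at least $\delta pw/6$, and by Step~3 there are at least $\delta w/(12C)$ of them. Hence
$$
N_L(H) \,\geq\, bw + \frac{\delta w}{6C} \,=\, (1+\varepsilon)\, bw .
$$

\noindent
{\bf Step 5.} {\it The contradiction.}
Let $H'$ be a non-degenerate Hamiltonian on $M \times W$ at distance at most~$1$ from $H_{\fm^{k_r}}$. By Lemma~\ref{l:splice}, the Hamiltonians $H$, $H'$ and $K = H_\fn$ satisfy the assumption of Proposition~\ref{p:concat}. With Step~4 we obtain
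$$
N(H_\fn) \,\geq\, (1+\varepsilon)^{r-1}\, w^r .
$$
But $N(H_\fn) = (N+o(1))\,w^r$ by~\eqref{e:limit}. For large~$g$ this contradicts~\eqref{e:r}. \qed

\medskip \noindent
{\it Proof of Corollary~\ref{c:dichotomy}.}
Assume that there are only finitely many contractible periodic solutions $x \colon \RR \to M$. Choose $k$ such that all of them are contractible $k$-periodic solutions. Their number is then $N(F_k)$. Rescaling time by~$k$ turns the sum of $k$ consecutive terms $F(x_j,\dots,x_{j-\ell})$ into a delay Hamiltonian whose $k'$-periodic solutions are the $kk'$-periodic solutions of~$F$. Theorem~\ref{t:main}, applied to this delay Hamiltonian, shows that $N(F_k) \leq b$. Conversely, take $\fm = \fm_\nu$ with $\nu$ large. By~(F1) we have $N(H_\fm) \geq bw$, and so \eqref{e:limit} gives $N(F_k) \geq N(F_1) \geq b$. \qed


\section{Degenerate solutions} \label{s:degenerate}

\noindent
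{\it Proof of Theorem~\ref{t:example}.}
Let $M = S^2 \subset \RR^3$ with its usual area form, so that $\Omega(z)v = z \times v$. Let $e_3$ be the vertical unit vector, and let $\theta/2\pi$ be irrational. We take $\ell = 0$ and
$$
F(u) \,=\, \theta \int_0^1 \langle u(t),e_3 \rangle\,dt + f(u),
$$
where the integrand is cut off far from the sphere and where $f \colon \EE \to \RR$ is to be chosen. A continuous curve solves~\eqref{e:delay} if and only if each of its pieces solves
\begin{equation} \label{e:arc}
\dot x \,=\, x \times \bigl( \theta e_3 + \nabla f(x) \bigr), \qquad x \colon [0,1] \to S^2 .
\end{equation}
For $f=0$ the solutions of~\eqref{e:arc} are the arcs of an irrational rotation. We shall choose $f$ so as to add exactly one more solution.

Define a bounded operator $Z$ and a linear functional $\mu$ on~$\EE$ by
$$
(Zu)(t) = \sin(\pi t)\; u(t) \times e_3, \qquad \mu(u) = \int_0^1 \pi \cos (\pi t)\, \langle u(t),e_3 \rangle \,dt .
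$$
Then $\mu \circ Z = 0$, and $\mu$ vanishes on the rotation arcs. If $\dot x = x \times (\theta e_3+v)$ with $v \in \EE$, then $\frac{d}{dt} \langle x,e_3 \rangle = -\langle v, x \times e_3 \rangle$. Multiplying by $\sin(\pi t)$ and integrating by parts we find
\begin{equation} \label{e:noether}
\langle v, Zx \rangle \,=\, \mu(x).
\end{equation}

Choose a smooth loop $\gamma \colon [0,1] \to S^2$ with $\mu(\gamma) \neq 0$ whose base point is not a pole. Then $\dot\gamma = \gamma \times (\theta e_3+v)$ for $v = \dot\gamma \times \gamma - \theta e_3$. By~\eqref{e:noether} we have $\langle v,Z\gamma \rangle = \mu(\gamma) \neq 0$. Hence
$$
(s,z) \,\mapsto\, e^{sZ}(\gamma+z), \qquad s \in \RR, \quad z \perp v,
$$
defines coordinates on a neighbourhood $U \subset \EE$ of~$\gamma$, which we take so small that $\mu \neq 0$ on~$U$. In these coordinates the vector field $u \mapsto Zu$ is~$\partial_s$, and $\nabla s(\gamma) = v/\mu(\gamma)$. Choose smooth functions $\rho \colon \RR \to \RR$ and $\chi \colon \RR \to [0,1]$ with small support such that $\rho(0)=0$ and $\rho'(0) = \chi(0) = 1$, while $\rho'<1$ and $\chi<1$ away from~$0$. Set
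$$
f \,=\, \mu \cdot \rho(s)\, \chi(\|z\|^2) \;\mbox{ on } U, \qquad f = 0 \;\mbox{ elsewhere}.
$$
This is a smooth tame function. Since $\nabla f(\gamma) = v$, the loop $\gamma$ solves~\eqref{e:arc}. Every solution in~$U$ satisfies $\partial_s f = \mu$ by~\eqref{e:noether}, that is, $\rho'(s)\chi(\|z\|^2) = 1$. It is therefore equal to~$\gamma$. The solutions outside~$U$ are precisely the rotation arcs.

Now perform this construction for $N-2$ loops $\gamma_i$ whose base points lie on different circles of latitude, using disjoint sets~$U_i$. For a solution $x$ of~\eqref{e:delay}, the points $x(j)$, $j \in \ZZ$, all have the same latitude. Each piece either is one of the loops~$\gamma_i$, or turns its starting point by a fixed angle that is an irrational multiple of~$2\pi$. If $x$ is periodic and does not rest at a pole, the second kind of piece cannot occur, and so all pieces are equal to the same~$\gamma_i$. The periodic solutions are thus the two poles and the $N-2$ loops~$\gamma_i$. \qed

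\medskip
The extra solutions in this example disappear if $f$ is multiplied by a number slightly smaller than~$1$. The example therefore leaves open whether Theorem~\ref{t:main} extends to isolated degenerate solutions that are counted homologically, as it does without delay~\cite{Sh22}. Our proof does not give this. For a degenerate solution, the operators $\cD_\theta$ in Lemma~\ref{l:iterates} may have a kernel for every~$\theta$, so that the nullity of the iterates need not be bounded.


\end{document}
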